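\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Cabling a $(1,1)$-tunnel by rotating a solid torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Unwinding Theorem and the Slope Theorem of Cho and McCullough relate
the braid describing a $(1,1)$-knot to the slope invariants of its tunnels.
We give a short proof of both that needs no diagrams. The genus-$2$
handlebody is chosen to contain a whole solid torus of the
$(1,1)$-position. A cabling then consists of twists of that solid torus
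and a rigid half-turn, and both the braid word and the slope are read off
from this product. The same setting gives a quick way to remove cablings
of infinite slope from a braid word.
\end{abstract}

\maketitle

\section*{Introduction}

A knot in $S^3$ is in $(1,1)$-position when a standard torus cuts it into
two arcs, each trivial in its solid torus. The position provides an upper
and a lower tunnel, and there are two ways to record them. One is a braid
of two points in the torus. The other comes from the theory of S.~Cho and
D.~McCullough~\cite{CMtree}, in which every tunnel is built by cabling
constructions and a $(1,1)$-tunnel is determined by their slopes.

The dictionary between the two is the main result of Cho and McCullough's
paper~\cite{CM}. Their Unwinding Theorem \cite[Theorem~8.1]{CM} gives the
word by which a cabling multiplies the braid, and their Slope Theorem
\cite[Theorem~9.3]{CM} gives the slope of that cabling. Slopes had been
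found earlier for $2$-bridge knots~\cite{CMtree} and torus
knots~\cite{CMtorus}, and K.~Ishihara~\cite{I} computes them from a
Heegaard diagram. The braid descriptions were taken up again by Cho,
Y.~Koda and A.~Seo~\cite{CKS}, but we know of no second proof of the two
theorems.

The original proof works in a thin neighborhood of the knot and tunnel. It
uses three isotopies, each specified by drawings: two remove the crossings
of a rational tangle, and the third puts the tunnel back in place. The disk
of slope zero is then found from a link diagram. We use instead the
handlebody formed by the entire upper solid torus $W$ and a tube along the
lower arc of the knot. The old and new tunnels become meridian disks of
$W$, and these disks do not depend on the braid. The tangle is made by a
homeomorphism of $W$, so the inverse homeomorphism removes it all at once.
The tunnel is put back by turning $W$ halfway along its core. Finally,
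after twisting $W$ to make the winding number vanish, the disk of slope
zero is always the same disk.

This choice of handlebody and the use of the half-turn are what we add. The
correspondence between braids and homeomorphisms is due to
J.~Birman~\cite{B2}, and was applied to $(1,1)$-knots by A.~Cattabriga and
M.~Mulazzani~\cite{CatMul}. Disks in a solid torus with two marked points
were studied for other purposes by T.~Saito~\cite{S} and
U.~Hamenst\"adt~\cite{H}. The action of twists on slopes is J.~Conway's
tangle calculus~\cite{C}, which \cite{CM} also uses, and the count of the
winding number is the one in~\cite{CM}. No result of \cite{CM} is assumed.

Sections~\ref{sec:braids} and~\ref{sec:slopes} set up braids and slopes,
and Section~\ref{sec:three} introduces three homeomorphisms of $W$. The two
theorems are proved in Sections~\ref{sec:unwinding} and~\ref{sec:slope}.
Section~\ref{sec:dictionary} applies them to compute whole slope sequences.
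There a cancellation argument takes the place of the subgroup presentations
and coset analysis of \cite[Section~14]{CM}.

\section{Braids and standard position}
\label{sec:braids}

Write $S^3=W\cup(T\times I)\cup V$, where $W$ and $V$ are solid tori,
$I=[0,1]$, and $T=T\times\{0\}=\partial W$. Regard $W$ as the product of
the unit disk and $\R/\Z$, with core circle $C$. Let $x$ be the polar angle
in the disk, measured in full turns, and let $y$ be the coordinate in
$\R/\Z$, so that $T=\R^2/\Z^2$. We choose the product structure so that $x$
extends over $S^3-C$, is constant on the $I$-fibers, and has open disks
bounded by $C$ as its level sets.

Orient $S^3$ so that the coordinates $(x,y,s)$ on $T\times I$ are
right-handed. Then $(x,y)$ gives the boundary orientation of $\partial W$,
and words such as ``left'' and ``clockwise'' refer to boundary
orientations. (In \cite{CM} handedness is fixed by drawings. Reversing the
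orientation of $S^3$ would negate every slope.)

Put $b=(0,\frac14)$ and $w=(0,-\frac14)$, and let
$\alpha=\{0\}\times[-\frac14,\frac14]$ be the segment joining them in $T$.
A \emph{braid} is a motion of the unordered pair $\{b,w\}$ in $T$, taken up
to homotopy and drawn in $T\times I$ with $s$ as time. In a product, the
left factor lies nearer to $W$. The group of braids is generated by the
following three~\cite{B1}:
\begin{enumerate}
\item $\delta_\ell$ takes $b$ once around $T$ in the positive
$x$-direction;
\item $\delta_m$ takes $b$ once around $T$ in the positive $y$-direction,
passing $w$ on the side $x<0$;
\item $\sigma$ turns the pair counterclockwise by $\pi$ about $(0,0)$.
\end{enumerate}
The braids that translate both points together around a loop form a central
subgroup. The quotient is the \emph{reduced braid group} $\mathcal B$.

To compare braids, lift the strands to paths in $\R^2$ starting at
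$(0,\frac14)$ and $(0,-\frac14)$, and subtract the second from the first.
This \emph{difference path} must avoid $\Z^2$, and the two lifts are under
no other constraint. Hence two braids with the same permutation are equal
in $\mathcal B$ if their difference paths are homotopic in $\R^2-\Z^2$
relative to their ends.

\begin{lemma}\label{lem:kappa}
The braid $\kappa$ that translates both points by $(0,\frac12)$ equals
$\delta_m\sigma$.
\end{lemma}

\begin{proof}
Both braids interchange $b$ and $w$, and the difference path of $\kappa$ is
constant. That of $\delta_m\sigma$ runs from $(0,\frac12)$ to
$(0,\frac32)$, passing $(0,1)$ on the side $x<0$. It then returns
counterclockwise around $(0,1)$, and so on the same side. Thus it is
null-homotopic.
\end{proof}

For a braid $\omega$, let $A_\omega$ be the arc formed by its strands and
$\alpha\times\{1\}$. Up to isotopy fixing $W$, it does not depend on the
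motion representing $\omega$. Let $G\subset W$ be the union of $C$ and the
two radii ending at $b$ and $w$. Define a $\theta$-curve and two meridian
disks of $W$ by
\[
\Theta(\omega)=G\cup A_\omega,\qquad \rho=\{y=0\},\qquad
\tau=\{y=\tfrac12\}.
\]
The edges of $\Theta(\omega)$ are the two halves of $C$, one crossing
$\rho$ and one crossing $\tau$, and the edge containing $A_\omega$.

\begin{definition}
The edge of $\Theta(\omega)$ that crosses $\tau$ is the \emph{upper tunnel
arc}, and the other two edges form the knot $K(\omega)$. A knot and tunnel
arc placed in this way are in \emph{standard position}, with \emph{braid
description} $\omega$.
\end{definition}

The \emph{winding number} $t(\omega)$ is the total change of $x$ along
$A_\omega$, traversed from $w$ to $b$. Up to sign, it is the linking number
of $\alpha\cup A_\omega$ with $C$. It is easily read from a word. The
letters $\delta_m^{\pm1}$ and $\sigma^{\pm1}$ make no net change in $x$ on
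either strand. A letter $\delta_\ell^{\epsilon}$, preceded by a total
exponent $k$ of $\sigma$, moves the strand that starts at $b$ exactly when
$k$ is even, and that is the strand traversed backward. So this letter
contributes $(-1)^{k+1}\epsilon$, and $t(\omega)$ is the sum of these
contributions, as in~\cite{CM}. In particular,
\begin{equation}\label{eq:winding}
t(\delta_\ell^{\,j}\omega)=t(\omega)-j.
\end{equation}

\section{Slopes and cablings}
\label{sec:slopes}

We recall the definitions from~\cite{CMtree}. Let $H\subset S^3$ be an
unknotted handlebody of genus $2$. A \emph{triple} $\{\lambda,\rho,\tau\}$
consists of disjoint, pairwise nonisotopic, nonseparating disks in $H$. It
has a dual $\theta$-curve, with one edge crossing each disk. When $\tau$ is
regarded as a tunnel, its edge is the tunnel arc and the other two edges
form the knot.

Cutting $H$ along $\lambda$ and $\tau$ leaves a ball $B$ with four spots on
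its boundary. A \emph{slope disk} is a properly embedded disk in $B$ having
two spots on each side. A \emph{perpendicular disk} $\rho^\perp$ is a slope
disk that separates $H$ and meets $\rho$ in one arc. Given one, shrink the
spots to points and make an orientation-preserving identification
\[
\partial B=\R^2/\Gamma,\qquad \Gamma=\{v\mapsto \pm v+2k : k\in\Z^2\},
\]
under which the spots lift to $\Z^2$, $\partial\rho$ lifts to vertical
lines, and $\partial\rho^\perp$ lifts to horizontal lines. The boundary of
any slope disk is isotopic to the image of a line. The slope
$q/p\in\Q\cup\{\infty\}$ of this line is the
\emph{$(\rho,\rho^\perp)$-slope} of the disk. It determines the disk up to
isotopy, and the disk is nonseparating in $H$ exactly when $q$ is odd.
There is just one perpendicular disk that cuts $H$ into solid tori whose
cores have linking number zero, and it is called $\rho^0$.

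A \emph{cabling} replaces $\rho$ by another nonseparating slope disk
$\tau'$, which becomes the new tunnel. The \emph{slope of the cabling} is
the $(\rho,\rho^0)$-slope of $\tau'$. By construction it is invariant under
orientation-preserving homeomorphisms of $S^3$. We also admit
$\tau'=\rho$, as a degenerate cabling of slope $\infty$.

On the $\theta$-curve, a cabling changes only the part in $B$. The new part
is the tree dual to $\tau'$, which consists of an unknotted tripod on each
side of $\tau'$ and is determined by $\tau'$ up to isotopy fixing
$\partial B$. Its middle edge is the new tunnel arc, and the remaining two
arcs form a rational tangle.

A \emph{half twist} about a slope disk turns the part of $B$ on one side of
the disk by $\pi$, interchanging the two spots there. It is \emph{left} or
\emph{right} according to the way it makes a path in $\partial B$ veer on
crossing the boundary of the disk.

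\begin{lemma}\label{lem:shear}
Let $z$ denote $(\rho,\rho^\perp)$-slope. A left half twist about $\rho$
adds $1$ to $z$, and a right half twist about $\rho^\perp$ adds $1$ to
$1/z$, whichever side is turned.
\end{lemma}

\begin{proof}
The sphere $\R^2/\Gamma$ is the annulus $[0,1]\times\R/2\Z$, with core
$\partial\rho$, after each boundary circle has been folded to an arc
joining two spots. The shears $(X,Y)\mapsto(X,Y+X)$ and
$(X,Y)\mapsto(X,Y+X-1)$ each fix one boundary circle and turn the other
halfway around. They induce the two left half twists about $\rho$, and they
add $1$ to the slope of a line. Interchanging $X$ and $Y$, which
interchanges left and right, gives the other assertion.
\end{proof}

\section{Three homeomorphisms of the solid torus}
\label{sec:three}

A \emph{$(1,1)$-isotopy} is an isotopy of $S^3$ that starts at the identity
and preserves $W$ throughout. We say that a homeomorphism $f$ of $W$
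\emph{realizes} a braid $\beta$ if, for every $\omega$, some
$(1,1)$-isotopy ends in a homeomorphism that equals $f$ on $W$ and takes
$A_\omega$ to $A_{\beta\omega}$. If $f$ and $g$ realize $\beta$ and
$\gamma$, then $f\circ g$ realizes $\beta\gamma$ and $f^{-1}$ realizes
$\beta^{-1}$.

\begin{lemma}\label{lem:realize}
Let $h_s$, $s\in I$, be an isotopy of $W$ with $h_0(\{b,w\})=\{b,w\}$ and
$h_1=\id$. Then $h_0$ realizes the braid
$\beta\colon s\mapsto h_s(\{b,w\})$.
\end{lemma}

\begin{proof}
Take $\omega$ to be stationary for $s\le\frac12$, and put $h_s=\id$ for
$s\ge1$. For $\nu\in I$, let $F_\nu$ be $h_{1-\nu}$ on $W$, the identity on
$V$, and
\[
F_\nu(\xi,s)=(h_{1-\nu+2s}(\xi),s)\quad\text{on }T\times I.
\]
Then $F_0=\id$, while $F_1$ equals $h_0$ on $W$, inserts $\beta$ in
$T\times[0,\frac12]$, and moves nothing else.
\end{proof}

A loop of rigid rotations of $W$ shows that the identity realizes each
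translation braid around a loop. So, up to $(1,1)$-isotopy,
$\Theta(\omega)$ depends only on the class of $\omega$ in $\mathcal B$.

Let $B=\{|y|\le\frac25\}$, which is $W$ cut along $\tau$. Let
$E\subset B-C$ be a thin half-ball, symmetric about $\rho$, that meets $T$
in the round disk of radius $\frac13$ centered at $(0,0)$. From now on
$\rho^\perp$ denotes the frontier of $E$ in $W$. Choose
$\phi\colon\R/\Z\to[0,1]$ rising from $0$ to $1$ in a small neighborhood of
$y=0$, falling back to $0$ in a small neighborhood of $y=\frac12$, and
locally constant elsewhere. Define homeomorphisms of $W$ as follows.
\begin{enumerate}
\item $D$ rotates each meridian disk by $x\mapsto x-\phi(y)$.
\item $S$ turns $E$ clockwise by $\pi$ about its axis normal to $T$. It
tapers to the identity near $\rho^\perp$ and is the identity outside $E$.
\item $R$ is the rigid half-turn $y\mapsto y-\frac12$.
\end{enumerate}

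\begin{proposition}\label{prop:three}
The maps $D$, $S$ and $R$ realize $\delta_\ell$, $\sigma$ and
$\delta_m\sigma$ respectively. Both $D$ and $S$ fix $C$ pointwise and
preserve $\tau$ and $B$. On $B$, the map $D$ is a full left twist about
$\rho$, and $S$ is a left half twist about $\rho^\perp$. The map $R$
preserves $G$ and interchanges $\rho$ and $\tau$.
\end{proposition}

\begin{proof}
Multiplying every angle of rotation by $1-s$ joins each map to the
identity. During these isotopies the pair $\{b,w\}$ traces $\delta_\ell$,
$\sigma$ and $\kappa$, so Lemmas~\ref{lem:realize} and~\ref{lem:kappa} give
the first assertion. The rest is visible in the definitions. For the signs,
a path heading in the positive $y$-direction is pushed toward negative $x$,
that is, to its left, by $D$ as it crosses $\partial\rho$ and by $S$ as it
enters $E$ at $(0,-\frac13)$.
\end{proof}

\section{The Unwinding Theorem}
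\label{sec:unwinding}

Let $H_\omega$ be the union of $W$ and a thin $1$-handle along $A_\omega$,
and let $\lambda$ be the cocore of that handle. Then $H_\omega$ is a
regular neighborhood of $\Theta(\omega)$, which is dual to
$\{\lambda,\rho,\tau\}$. Since every braid is realized by a product of $D$,
$S$, $R$ and their inverses, $H_\omega$ is isotopic to $H_1$. The curve
$\Theta(1)$ lies in the disk $C\cup\{x=0\}$, so $H_\omega$ is unknotted.

For every $\omega$, cutting $H_\omega$ along $\lambda$ and $\tau$ leaves
the same ball $B$. Its spots are its two ends and two small disks at $b$
and $w$. The disk $\rho^\perp$ meets $\rho$ in one arc and cuts off the
union of $E$ and the handle, so it is a perpendicular disk.

The tree $G\cap B$ consists of a trivial tangle, with one arc on each side
of $\rho$, and an edge joining the two arcs. Let $a_i$ and $b_i$ be any
integers. The \emph{standard tangle of type
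$(2a_1,b_1,\ldots,2a_n,b_n)$} is obtained from this trivial tangle by
making $b_n$ right half twists about $\rho^\perp$, then $2a_n$ left half
twists about $\rho$, and so on, ending with $2a_1$. (This is the plat
of~\cite{CM}, read from its caps to its free ends.) The joining edge is
carried along and becomes the new tunnel arc. By Lemma~\ref{lem:shear} it
does not matter which sides are turned, so by Proposition~\ref{prop:three}
we may perform the twists with
\[
\Phi=D^{a_1}S^{-b_1}\cdots D^{a_n}S^{-b_n}.
\]
As $\Phi$ fixes the part of $G$ outside $B$, the cabling that inserts this
tangle produces the $\theta$-curve $\Phi(G)\cup A_\omega$ and the tunnel
disk $\tau'=\Phi(\rho)$.

\begin{theorem}[Unwinding Theorem of Cho and McCullough]
\label{thm:unwinding}
Let a knot and its upper tunnel be in standard position with braid
description $\omega\in\mathcal B$. The cabling that inserts the standard
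tangle of type $(2a_1,b_1,\ldots,2a_n,b_n)$ yields a knot and tunnel arc
that are $(1,1)$-isotopic to the standard position with braid description
\[
\omega'=\delta_m\sigma\cdot\sigma^{b_n}\delta_\ell^{-a_n}\cdots
\sigma^{b_1}\delta_\ell^{-a_1}\cdot\omega.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:three}, some $(1,1)$-isotopy takes $A_\omega$ to
$A_{\omega'}$ and ends on $W$ in
\[
R\,\Phi^{-1}=R\,S^{b_n}D^{-a_n}\cdots S^{b_1}D^{-a_1}.
\]
It takes $\Phi(G)$ to $R(G)=G$, and hence the new $\theta$-curve to
$\Theta(\omega')$. It also takes $\tau'=\Phi(\rho)$ to $R(\rho)=\tau$, and
hence the new tunnel arc to the upper tunnel arc.
\end{proof}

The same isotopy takes the old tunnel $\tau$ to $\rho$, and $\lambda$ to
$\lambda$. Repeated use of the theorem therefore describes a sequence of
cablings that all retain~$\lambda$.

\section{The Slope Theorem}
\label{sec:slope}

We write $[c_1,c_2,\ldots,c_k]=c_1+1/[c_2,\ldots,c_k]$, evaluated in
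$\Q\cup\{\infty\}$.

\begin{theorem}[Slope Theorem of Cho and McCullough]\label{thm:slope}
The cabling in Theorem~\ref{thm:unwinding} has slope
\[
[\,2t(\omega)+2a_1,\,b_1,\,2a_2,\,b_2,\ldots,2a_n,\,b_n\,].
\]
\end{theorem}

\begin{proof}
Suppose first that $t(\omega)=0$. The disk $\rho^\perp$ cuts $H_\omega$
into two solid tori. One has core $C$, and the core of the other is
homotopic to $\alpha\cup A_\omega$ in $S^3-C$. Their linking number is
$\pm t(\omega)=0$, so $\rho^0=\rho^\perp$. By Lemma~\ref{lem:shear},
$D^{a_i}S^{-b_i}$ changes a slope $z$ to $[2a_i,b_i,z]$. Since $\rho$ has
slope $\infty$, the disk $\Phi(\rho)$ has slope
$[2a_1,b_1,\ldots,2a_n,b_n]$.

In general, put $t=t(\omega)$. The map $D^t$ realizes $\delta_\ell^{\,t}$,
so it extends to an orientation-preserving homeomorphism of $S^3$ taking
$H_\omega$ to $H_{\delta_\ell^t\omega}$. This takes $\lambda$, $\rho$ and
$\tau$ to the disks of the same names, and takes $\Phi(\rho)$ to
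$D^t\Phi(\rho)$. So the slope is unchanged when we replace $\omega$ by
$\delta_\ell^{\,t}\omega$ and $a_1$ by $a_1+t$. By~\eqref{eq:winding} we
are then in the first case.
\end{proof}

\section{From braids to slope sequences and back}
\label{sec:dictionary}

For this application we need two facts from~\cite{CMtree}. A disk is
\emph{primitive} when its knot is trivial, and a triple is primitive when
all its disks are, as happens for the triple dual to $\Theta(1)$. The first
fact is that a cabling of slope $r$ on a primitive triple gives a primitive
disk if and only if $1/r\in\Z$. The second is that every tunnel of a
nontrivial knot arises from a primitive triple by a unique sequence of
nondegenerate cablings in which the first new disk is not primitive
\cite[Theorem~13.2]{CMtree}. If these cablings have slopes
$r_0,\ldots,r_e$, the \emph{slope sequence} of the tunnel is
$[1/r_0],r_1,\ldots,r_e$, where the first term is taken in $\Q/\Z$.

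Let words in $\delta_\ell$ and $\sigma$ act on $\Q\cup\{\infty\}$ as $D$
and $S$ act on slopes, namely $\delta_\ell(z)=z+2$ and $\sigma(z)=z/(1-z)$.
For such a word $u$, put $c(u)=u^{-1}(\infty)$. Thus
\[
c(\sigma^{b_n}\delta_\ell^{-a_n}\cdots\sigma^{b_1}\delta_\ell^{-a_1})
=[2a_1,b_1,\ldots,2a_n,b_n].
\]

\begin{lemma}\label{lem:reduce}
Every $\omega\in\mathcal B$ can be written as
$u\cdot\kappa u_e\cdots\kappa u_1\cdot\kappa u_0$ with $e\ge-1$, where $u$
and the $u_i$ are words in $\delta_\ell$ and $\sigma$, and
$c(u_i)\ne\infty$ for $i\ge1$.
\end{lemma}

\begin{proof}
Put $\iota=\delta_\ell\sigma$. In $\mathcal B$ we have
\[
\iota^2=1,\qquad
\kappa\,\delta_\ell^{\,k}\,\kappa=\delta_\ell^{-k}\quad(k\in\Z).
\]
Indeed, all these braids have trivial permutation. The difference path of
$\iota^2$ is a loop in the simply connected set
$([0,1]\times[-\frac12,\frac12])-\Z^2$, and on each side of the second
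relation the difference path is the segment from $(0,\frac12)$ to
$(-k,\frac12)$.

Write $\omega$ in the letters $\kappa$, $\iota$ and $\delta_\ell^{\pm1}$,
and shorten it by these relations and free cancellation for as long as
possible. The word $u_i$ between two successive letters $\kappa$ is then
$\delta_\ell^{k_0}\iota\,\delta_\ell^{k_1}\cdots\iota\,\delta_\ell^{k_j}$,
with $j\ge1$ and $k_1,\ldots,k_{j-1}$ nonzero. Its inverse has the same
form. The involution $\iota(z)=1-1/(z-1)$ sends the complement of the
interval $0\le z\le2$ into the interval $0<z<2$, and each nonzero power of
$\delta_\ell$ sends the latter back into the former complement. So the
image of $\infty$ satisfies $0<z<2$ after each application of $\iota$, and
$c(u_i)$ is finite.
\end{proof}

\begin{corollary}\label{cor:dictionary}
Write $\omega$ as in Lemma~\ref{lem:reduce}, and put
\[
\omega_0=1,\qquad \omega_{i+1}=\kappa u_i\omega_i,\qquad
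r_i=2t(\omega_i)+c(u_i)\qquad(0\le i\le e).
\]
If every $1/r_i$ is an integer, then $K(\omega)$ is trivial. Otherwise its
upper tunnel has slope sequence $[1/r_j],r_{j+1},\ldots,r_e$, where $j$ is
the least index with $1/r_j\notin\Z$. Conversely, any rational numbers
$r_0,\ldots,r_e$ with odd numerators arise from suitable words
$u_0,\ldots,u_e$.
\end{corollary}

\begin{proof}
The initial word $u$ is realized by a map preserving $\tau$, so deleting it
does not change the tunnel. By Theorems~\ref{thm:unwinding}
and~\ref{thm:slope}, $\Theta(\omega_{i+1})$ comes from $\Theta(\omega_i)$
by a cabling of slope $r_i$. The triples stay primitive as long as
$1/r_i\in\Z$. The cabling with index $j$ gives a disk that is not
primitive, and all later slopes are finite. So the cablings from index $j$
onward form the unique sequence producing the tunnel.

For the converse, choose the $u_i$ in turn so that
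$c(u_i)=r_i-2t(\omega_i)$. This is possible because every $q/p$ with $q$
odd is a value of $c$. If $p\ne0$, choose $q'=q-2a_1p$ with $|q'|\le|p|$.
As $q'$ is odd it is nonzero, and we can choose $p'=p-b_1q'$ with
$|p'|<|q'|$. Then $q/p=[2a_1,b_1,q'/p']$ with $|p'|<|p|$, and we repeat
until the denominator is zero.
\end{proof}

The lower tunnel is handled by symmetry, as in~\cite{CM}. Slide $b$ and $w$
to $(-\varepsilon,\varepsilon)$ and $(\varepsilon,-\varepsilon)$, so that
$\delta_\ell$ and $\delta_m$ both move $b$ along straight lines. The map
$(x,y,s)\mapsto(-y,-x,1-s)$ extends to an orientation-preserving
homeomorphism of $S^3$ interchanging $V$ and $W$. It reverses the order of
the letters of a braid word and interchanges $\delta_\ell$ with $\delta_m$.
Corollary~\ref{cor:dictionary}, applied to the resulting word, gives the
slope sequence of the lower tunnel.

\begin{example}
Using $\delta_m=\kappa\sigma^{-1}$ and $\delta_m^{-1}=\sigma\kappa$, the
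braid
$\delta_m^3\sigma^{-2}\delta_\ell^3\sigma^{-4}\delta_m^{-1}\sigma^{-4}
\delta_\ell^3$ becomes
\[
\kappa\sigma^{-1}\cdot\kappa\sigma^{-1}\cdot
\kappa\sigma^{-3}\delta_\ell^3\sigma^{-3}\cdot
\kappa\sigma^{-4}\delta_\ell^3 .
\]
For $i=0,1,2,3$, the values of $c(u_i)$ are $-25/4$, $-19/60$, $-1$, $-1$,
and those of $t(\omega_i)$ are $0$, $3$, $-6$, $-6$. The upper tunnel
therefore has slope sequence
\[
[21/25],\quad 341/60,\quad -13,\quad -13,
\]
which matches the machine computation in \cite[Section~15]{CM}.
\end{example}

\begin{thebibliography}{99}

\bibitem{B1} J. S. Birman, \emph{On braid groups}, Comm. Pure Appl. Math.
\textbf{22} (1969), 41--72.

\bibitem{B2} J. S. Birman, \emph{Mapping class groups and their
relationship to braid groups}, Comm. Pure Appl. Math. \textbf{22} (1969),
213--238.

\bibitem{CatMul} A. Cattabriga and M. Mulazzani, \emph{$(1,1)$-knots via
the mapping class group of the twice punctured torus}, Adv. Geom.
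\textbf{4} (2004), 263--277.

\bibitem{CKS} S. Cho, Y. Koda, and A. Seo, \emph{Braid group and leveling
of a knot}, arXiv:1812.11531.

\bibitem{CMtree} S. Cho and D. McCullough, \emph{The tree of knot tunnels},
Geom. Topol. \textbf{13} (2009), 769--815.

\bibitem{CMtorus} S. Cho and D. McCullough, \emph{Cabling sequences of
tunnels of torus knots}, Algebr. Geom. Topol. \textbf{9} (2009), 1--20.

\bibitem{CM} S. Cho and D. McCullough, \emph{Semisimple tunnels}, Pacific
J. Math. \textbf{258} (2012), 51--89. Numbering refers to arXiv:1006.5232.

\bibitem{C} J. H. Conway, \emph{An enumeration of knots and links, and some
of their algebraic properties}, Computational Problems in Abstract Algebra
(Oxford, 1967), Pergamon, 1970, pp.~329--358.

\bibitem{H} U. Hamenst\"adt, \emph{Spotted disk and sphere graphs},
arXiv:2307.12331.

\bibitem{I} K. Ishihara, \emph{An algorithm for finding parameters of
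tunnels}, Algebr. Geom. Topol. \textbf{11} (2011), 2167--2190.

\bibitem{S} T. Saito, \emph{Genus one $1$-bridge knots as viewed from the
curve complex}, Osaka J. Math. \textbf{41} (2004), 427--454.

\end{thebibliography}

\end{document}
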